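\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Ratio Monotonicity of the Boros-Moll Polynomials]
{A Short Proof of the Ratio Monotonicity of the Boros-Moll Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen and Xia used recurrence relations to prove that the Boros-Moll
polynomials are strictly ratio monotone. Chen, Yang and Zhou later
obtained the non-strict inequalities by an induction on the degree. We
give a direct proof of the strict theorem. A termwise comparison of two
sums places each ratio $d_i(m)/d_{i-1}(m)$ of consecutive coefficients
strictly between $(m+1-i)/(i+1)$ and $(m+1-i)/i$, and the theorem
follows on multiplying these bounds in pairs. The same argument yields
the general theorem of Chen, Yang and Zhou and determines when it is
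strict.
\end{abstract}

\maketitle

\section{Introduction}

The object of this paper is a short proof of the theorem of Chen and Xia
\cite{CX} that the Boros-Moll polynomials are strictly ratio monotone.
These polynomials come from the evaluation
\[
\int_0^\infty\frac{dx}{(x^4+2ax^2+1)^{m+1}}
=\frac{\pi}{2^{m+3/2}(a+1)^{m+1/2}}P_m(a),\qquad a>-1,
\]
due to Boros and Moll \cite{BM-int,BM-sqrt}; see also the survey
\cite{AM}. Here $m$ is a nonnegative integer and
\begin{equation}\label{def-c}
P_m(a)=\sum_{k=0}^m c_k(m)(a+1)^k,\qquad
c_k(m)=2^{k-2m}\binom{2m-2k}{m-k}\binom{m+k}{k}.
\end{equation}
We take \eqref{def-c} as the definition of $P_m(a)$. The coefficient of
$a^i$ is then the positive number
\begin{equation}\label{def-d}
d_i(m)=\sum_{k=0}^m c_k(m)\binom{k}{i},\qquad 0\leq i\leq m,
\end{equation}
where $\binom{k}{i}=0$ for $k<i$.

The unimodality of $\{d_i(m)\}_{0\leq i\leq m}$ goes back to Boros and
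Moll \cite{BM-seq,BM-crit}. Its log-concavity was conjectured by Moll
\cite{Moll} and proved by Kauers and Paule \cite{KP} with the aid of
computer algebra. Recently, Xie and Zhang \cite{XZ} have shown that the
sequence is infinitely log-concave.

Ratio monotonicity is a strengthening of log-concavity which Chen and
Xia \cite{CX-q} first considered for the $q$-derangement numbers. Write
$[x]$ for the integer part of $x$. A positive sequence
$\{d_i\}_{0\leq i\leq m}$ is called {\it strictly ratio monotone} if
\begin{equation}\label{chain-1}
\frac{d_m}{d_0}<\frac{d_{m-1}}{d_1}<\cdots<\frac{d_{m-i}}{d_i}<\cdots
<\frac{d_{m-\left[\frac{m-1}{2}\right]}}{d_{\left[\frac{m-1}{2}\right]}}<1
\end{equation}
and
\begin{equation}\label{chain-2}
\frac{d_0}{d_{m-1}}<\frac{d_1}{d_{m-2}}<\cdots<\frac{d_i}{d_{m-1-i}}<\cdots
<\frac{d_{\left[\frac{m}{2}\right]-1}}{d_{m-\left[\frac{m}{2}\right]}}<1.
\end{equation}
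It is called {\it ratio monotone} if both chains hold with $\leq$ in
place of $<$. We shall prove the following result.

\begin{theorem}[Chen and Xia \cite{CX}]\label{main}
For every integer $m\geq 2$, the sequence $\{d_i(m)\}_{0\leq i\leq m}$
is strictly ratio monotone. That is, \eqref{chain-1} and
\eqref{chain-2} hold with $d_i=d_i(m)$.
\end{theorem}

Since every ratio in the two chains is less than $1$, the spiral
property is an immediate consequence.

\begin{corollary}[Chen and Xia \cite{CX}]
For $m\geq 2$, we have
\[
d_m(m)<d_0(m)<d_{m-1}(m)<d_1(m)<\cdots<d_{\left[\frac{m}{2}\right]}(m).
\]
\end{corollary}

The original proof of Theorem \ref{main} uses recurrence relations to
bound $d_i(m+1)/d_i(m)$ from both sides, and it requires the positivity
of several large polynomials in $m$ and $i$. The simplest earlier proof
that we know is due to Chen, Yang and Zhou \cite{CYZ}. They showed that
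$P(x+1)$ is ratio monotone whenever $P(x)$ has nonnegative nondecreasing
coefficients, which gives Theorem \ref{main} in its non-strict form.
Their argument is an induction on the degree. It rests on a mediant
inequality, on a lemma that multiplication by $x+1$ preserves ratio
monotonicity (checked according to the parity of the degree), and on a
quadratic estimate in the coefficients for the first inequality of
\eqref{chain-2}.

Like \cite{BM-crit} and \cite{CYZ}, we use only the fact that $c_k(m)$
is positive and increases with $k$. From this we obtain the linear
inequalities
\begin{equation}\label{bounds}
\frac{m+1-i}{i+1}<\frac{d_i(m)}{d_{i-1}(m)}<\frac{m+1-i}{i},
\qquad 1\leq i\leq m.
\end{equation}
The upper bounds at $i$ and $m+1-i$ are reciprocal to each other, and
this gives \eqref{chain-1}. The lower bounds at $i$ and $m-i$ are also
reciprocal, and this gives \eqref{chain-2}. No induction, recurrence
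relation or case distinction is needed, and the inequalities are strict
from the start.

The upper bound in \eqref{bounds} and its use for \eqref{chain-1} are
due to Chen and Xia \cite[Lemma 3.1 and Section 4]{CX}, who derived the
bound for $i\geq2$ from the recurrences. The two bounds are the ratios
of consecutive coefficients of $P(x+1)$ for $P(x)=1+x+\cdots+x^m$ and
$P(x)=x^m$, respectively. Wang and Yeh \cite[Theorem 4.1]{WY} used these
same two polynomials as extreme cases for locating modes, and identity
\eqref{sum-1} below is a variant of their formula for the difference of
consecutive coefficients. Our contribution is the observation that the
lower bound settles \eqref{chain-2}, which is the difficult half of the
theorem, and that a single comparison proves both bounds.

As an example, take $m=4$. Then
\[
256\,P_4(a)=2310+7080a+8760a^2+5040a^3+1120a^4,
\]
and \eqref{bounds} reads
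\[
2<\frac{236}{77}<4,\qquad 1<\frac{73}{59}<\frac32,\qquad
\frac12<\frac{42}{73}<\frac23,\qquad \frac15<\frac29<\frac14.
\]

Sections 2 and 3 contain the complete proof of Theorem \ref{main}. We
close with a refinement of the theorem of Chen, Yang and Zhou, obtained
by following the cases of equality.

\section{Preliminary Inequalities}

Fix $m\geq 2$, and abbreviate $c_k(m)$ and $d_i(m)$ to $c_k$ and $d_i$.
The first lemma is an observation of Boros and Moll; see also
\cite{CYZ}.

\begin{lemma}\label{increasing}
We have $0<c_0<c_1<\cdots<c_m$.
\end{lemma}

\noindent{\it Proof.} By \eqref{def-c}, each $c_k$ is positive, and for
$0\leq k\leq m-1$,
\[
\frac{c_{k+1}}{c_k}=\frac{2m-2k}{2m-2k-1}\cdot\frac{m+k+1}{2k+2}.
\]
The first factor exceeds $1$ and the second is at least $1$. \qed

\medskip

The next lemma is \eqref{bounds} with the denominators cleared.

\begin{lemma}\label{key}
For $1\leq i\leq m$, we have
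\begin{equation}\label{linear}
0<(m+1-i)\,d_{i-1}-i\,d_i<d_i.
\end{equation}
\end{lemma}

\noindent{\it Proof.} Applying $i\binom{k}{i}=(k+1-i)\binom{k}{i-1}$ to
\eqref{def-d}, we get
\begin{equation}\label{sum-1}
(m+1-i)\,d_{i-1}-i\,d_i=\sum_{k=0}^{m-1}(m-k)\,c_k\binom{k}{i-1}.
\end{equation}
Applying $\binom{j}{i}=\sum_{k=0}^{j-1}\binom{k}{i-1}$ to
$d_i=\sum_{j=0}^m c_j\binom{j}{i}$, we get
\begin{equation}\label{sum-2}
d_i=\sum_{k=0}^{m-1}(c_{k+1}+\cdots+c_m)\binom{k}{i-1}.
\end{equation}
By Lemma \ref{increasing},
\begin{equation}\label{termwise}
0<(m-k)\,c_k<c_{k+1}+\cdots+c_m,\qquad 0\leq k\leq m-1.
\end{equation}
The weights $\binom{k}{i-1}$ are nonnegative, and the one with $k=m-1$
is positive. Hence \eqref{linear} follows by comparing \eqref{sum-1} and
\eqref{sum-2} term by term. \qed

\section{Proof of the Main Theorem}

It remains to multiply the bounds \eqref{bounds} in pairs.

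\medskip

\noindent{\it Proof of Theorem \ref{main}.} Put
\[
u_i=\frac{d_{m-i}}{d_i}\quad(0\leq i\leq m),\qquad
v_i=\frac{d_i}{d_{m-1-i}}\quad(0\leq i\leq m-1).
\]
For $1\leq i\leq m$, the upper bounds in \eqref{bounds} at $i$ and
$m+1-i$ give
\begin{equation}\label{u}
\frac{u_{i-1}}{u_i}=\frac{d_i}{d_{i-1}}\cdot\frac{d_{m+1-i}}{d_{m-i}}
<\frac{m+1-i}{i}\cdot\frac{i}{m+1-i}=1.
\end{equation}
For $1\leq i\leq m-1$, the lower bounds at $i$ and $m-i$ give
\begin{equation}\label{v}
\frac{v_i}{v_{i-1}}=\frac{d_i}{d_{i-1}}\cdot\frac{d_{m-i}}{d_{m-1-i}}
>\frac{m+1-i}{i+1}\cdot\frac{i+1}{m+1-i}=1.
\end{equation}
So both sequences are strictly increasing. It follows that
$u_i^2<u_iu_{m-i}=1$ when $2i<m$, and that $v_i^2<v_iv_{m-1-i}=1$ when
$2i<m-1$. Therefore
\[
u_0<u_1<\cdots<u_{\left[\frac{m-1}{2}\right]}<1
\qquad\text{and}\qquad
v_0<v_1<\cdots<v_{\left[\frac{m}{2}\right]-1}<1,
\]
which are \eqref{chain-1} and \eqref{chain-2}. \qed

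\section{A Generalization}

The explicit form of $c_k(m)$ was needed only in Lemma \ref{increasing},
so the argument extends to any nondecreasing sequence. The first
assertion below is the theorem of Chen, Yang and Zhou
\cite[Theorem 2.1]{CYZ}, and the second describes when it is strict.

\begin{theorem}
Let $m\geq2$, let $0\leq c_0\leq c_1\leq\cdots\leq c_m$ with $c_m>0$,
and write
\[
\sum_{k=0}^m c_k(x+1)^k=\sum_{i=0}^m d_ix^i.
\]
Then $\{d_i\}_{0\leq i\leq m}$ is ratio monotone. It is strictly ratio
monotone if and only if $c_{m-1}>0$ and
$c_{\left[\frac{m}{2}\right]-1}<c_m$.
\end{theorem}

\noindent{\it Proof.} Every $d_i$ is positive because $c_m>0$. The
identities \eqref{sum-1} and \eqref{sum-2} remain valid, and
\eqref{termwise} holds with weak inequalities. Hence so do
\eqref{bounds} and all the inequalities of Section 3. This proves the
first assertion.

Let $h=\left[\frac{m}{2}\right]$, and suppose that $c_{m-1}>0$ and
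$c_{h-1}<c_m$. The term $k=m-1$ of \eqref{sum-1} is positive, so every
upper bound in \eqref{bounds} is strict, and \eqref{u} holds. For
$1\leq i\leq h$ we have $c_{i-1}<c_m$, so the term $k=i-1$ of
\eqref{sum-1} is smaller than that of \eqref{sum-2}. The lower bound in
\eqref{bounds} is thus strict for these $i$. Since one of $i$ and $m-i$
is always at most $h$, \eqref{v} holds as well, and we conclude as in
Section 3.

Conversely, if $c_{m-1}=0$, then $d_m=c_m=d_0$, which violates
\eqref{chain-1}. If $c_{h-1}=c_m$, then $d_i=c_m\binom{m+1}{i+1}$ for
all $i\geq h-1$. Hence $d_{h-1}=d_{m-h}$, which violates
\eqref{chain-2}. \qed

\medskip

Chen and Xia \cite[Conjecture 5.1]{CX} also conjectured that
$\{d_i(m)\}_{0\leq i\leq m}$ stays strictly ratio monotone under
repeated application of the operator
$\{a_i\}\mapsto\{a_i^2-a_{i-1}a_{i+1}\}$. The argument given here does
not address that conjecture.

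\end{document}
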